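\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Rationality of moduli spaces of plane curves]{Rationality of moduli spaces of plane curves in all but five degrees}
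\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moduli space $C(d)$ of plane curves of degree $d$ is rational for every $d\notin\{6,8,18,24,48\}$. The degrees $7$, $11$, $12$, $14$, $15$, $16$, $20$, $23$, $26$ and $32$ are new, and their proofs need no computer.
\end{abstract}

\maketitle

\section{Introduction}\label{sIntro}

Let $E$ be the complex vector space with basis $x_1,x_2,x_3$, and let
\[
C(d):=\PP(\Sym^dE)/\SL(E)
\]
be the moduli space of plane curves of degree $d$. Whether $C(d)$ is rational for all $d$ is a long-standing case of the rationality problem for fields of invariants. The following is known.

\begin{itemize}
\item Shepherd-Barron \cite{Shep} proved rationality for $d\equiv 1$ (mod $4$), and for $d\equiv 1$ (mod $9$), $d\ge 19$.
\item Katsylo proved it for $d\equiv 0$ (mod $3$), $d\ge 210$ \cite{Kat89}, and for $d=4$ \cite{Kat96}.
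\item B\"ohning and Graf von Bothmer \cite{BvB} proved it for $d\equiv 1$ (mod $3$), $d\ge 37$, and for $d\equiv 2$ (mod $3$), $d\ge 65$.
\item By extensive computer calculations, B\"ohning, Graf von Bothmer and Kr\"oker \cite{BvBK} then showed that $C(d)$ is rational whenever $d$ is not one of
\begin{equation}\label{eOld}
6,\ 7,\ 8,\ 11,\ 12,\ 14,\ 15,\ 16,\ 18,\ 20,\ 23,\ 24,\ 26,\ 32,\ 48 .
\end{equation}
\end{itemize}

As far as we know, this list has not been shortened since. We remove ten of its fifteen entries (Theorem \ref{tMain}). In particular $C(d)$ is rational for all odd $d$, and for all $d\ne 8$ prime to $3$. We have not been able to decide the degrees $6,8,18,24,48$.

\medskip

In Section \ref{sDouble} we treat $d=12$ by the \emph{double bundle method} of Bogomolov and Katsylo \cite{BoKa}. The bundle we use has fibres of dimension only $10$, so we need a good bound for the level of stable rationality of its base. A symmetry of order $13$ reduces the genericity conditions to small linear systems.

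\medskip

In Section \ref{sCov} we prove rationality for all $d\ge 14$ prime to $3$. This rests on Shepherd-Barron's \emph{method of covariants}, as developed in \cite{Shep}, \cite{BvB}, \cite{BvBK}. In those papers one prescribes a covariant curve of degree $4$ or $8$, which amounts to $14$ or $44$ equations. We prescribe only a conic and a line. This gives $7$ equations, and they can be solved on a $10$-dimensional subspace for all these degrees at once.

\medskip

In Section \ref{sPfaff} we treat $d=7,11,15$. The structure theorem of Buchsbaum and Eisenbud \cite{BE} describes a general form of such a degree by a skew-symmetric matrix of conics; Pfaffian descriptions of this kind were used by Ranestad and Schreyer \cite{RS} to study sums of powers. We observe that the action of $\PGL_3$ on forms therefore extends to a birational action of $\PGL_6$, and we use the larger group to fibre $C(d)$.

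\medskip

In Section \ref{sAppl} we collect the results.

\medskip

Throughout, $X/G$ denotes a model of the field of invariant rational functions, and $\sim$ denotes birational equivalence. Thus $C(d)\sim \Sym^dE/\GL(E)\sim(\Sym^dE)^\vee/\GL(E)$. We write $\one=(1,1,1)$, and $x^a=x_1^{a_1}x_2^{a_2}x_3^{a_3}$ for $a\in\ZZ^3$.

\section{The Double Bundle Method: Degree 12}\label{sDouble}

We use the no-name lemma in the following form (\cite{BoKa}; see \cite[\S 4.3]{CGR}).

\begin{lemma}\label{lNoName}
Let a linear algebraic group $G$ act generically freely on an irreducible variety $X$, and let $\mathcal E\to X$ be a $G$-vector bundle of rank $r$. Then $\mathcal E/G\sim X/G\times\Aff^r$ and $\PP(\mathcal E)/G\sim X/G\times\PP^{r-1}$. The first statement also holds for $G$-equivariant bundles of affine spaces.
\end{lemma}

The affine version holds because a torsor under a vector space over a field has a point. We also use Formanek's theorem \cite{For} that $(\mathfrak{gl}_3\oplus\mathfrak{gl}_3)/\PGL_3$ is rational.

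In this section $G=\PGL(E)$, $\partial_i=\partial/\partial x_i$, and
\begin{align*}
V&=(\Sym^{12}E)^\vee,\\
U&=\{(u^{ij}) : u^{ij}=u^{ji}\in\Sym^5E,\ \textstyle\sum_i\partial_iu^{ij}=0\text{ for all }j\},\\
\Omega&=\{\textstyle\sum_j\theta_j\,dx_j : \theta_j\in\Sym^8E,\ \sum_j x_j\theta_j=0\}.
\end{align*}
These are irreducible $\SL(E)$-modules with trivial action of the centre, of dimensions $91$, $81$ and $80$. The highest weight of $U$ has labels $(5,2)$. There is an equivariant bilinear map
\[
U\times\Omega\to\Sym^{12}E,\qquad u\cdot\theta=\sum_{i,j}u^{ij}\,\partial_i\theta_j .
\]

\begin{lemma}\label{lLevel}
The action of $G$ on $\PP(U)$ is generically free, and $\PP(U)/G\times\Aff^8$ is rational.
\end{lemma}

\begin{proof}
We claim that each eigenspace in $U$ of an element $g\ne1$ has codimension at least $17$. By semicontinuity we may replace $g$ by a nontrivial element in the closure of its conjugacy class. So we may assume that $g$ is semisimple or a root element, and then $g$ comes from a noncentral element of a Levi subgroup $\GL_2$. By the branching rule, $U$ is a sum of $6\cdot3=18$ irreducible $\GL_2$-modules, only one of which has dimension one. On the other $17$ the element $g$ is not scalar, and the claim follows. Since $17>\dim G$, the action is generically free.

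Let $\mathfrak t\subset\mathfrak{sl}_3$ be the diagonal subalgebra and $N\subset G$ its normalizer. By Lemma \ref{lNoName},
\[
\PP(U)/G\times\Aff^8\sim(\PP(U)\times\mathfrak{sl}_3)/G\sim(\PP(U)\times\mathfrak t)/N .
\]
Let $U_1\subset U$ be the sum of the weight spaces of the six roots and of zero. It has dimension $21$, and $N$ acts generically freely on $B=\PP(U_1)\times\mathfrak t$. Projecting from the other weight spaces gives $(\PP(U)\times\mathfrak t)/N\sim B/N\times\Aff^{60}$. Now $N$ also acts generically freely on the $12$-dimensional module $K=(\CC\oplus\mathfrak t)\oplus\mathfrak{gl}_3$, and $K/N\sim(\mathfrak{gl}_3\oplus\mathfrak{gl}_3)/G$ is rational. Hence
\[
B/N\times\Aff^{12}\sim(B\times K)/N\sim K/N\times\PP^{20}\times\Aff^2
\]
is rational.
\end{proof}

\begin{proposition}\label{pGeneric}
There are $f\in V$ and $u\in U$ with $f(u\cdot\Omega)=0$ such that
\begin{itemize}
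\item[(a)] the bilinear form $(u',\theta)\mapsto f(u'\cdot\theta)$ on $U\times\Omega$ has rank $80$;
\item[(b)] the map $\Omega\to\Sym^{12}E$, $\theta\mapsto u\cdot\theta$, is injective.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: weight vectors.} The weight vectors of $\Omega$ are the forms
\[
\theta(a,\alpha)=x^a\sum_j\alpha_j\frac{dx_j}{x_j},
\]
where $a\in\ZZ_{\ge0}^3$ has sum $9$, the vector $\alpha\in\CC^3$ has sum $0$, and $\alpha_j=0$ whenever $a_j=0$. The weight vectors of $U$ are given by $u(p,M)^{ij}=M_{ij}x_ix_jx^p$. Here $p\in\ZZ^3$ has sum $3$, and $M$ is a symmetric matrix such that these expressions are polynomials and
\begin{equation}\label{eDiv}
M_{jj}+\sum_i(p_i+1)M_{ij}=0\qquad(j=1,2,3).
\end{equation}
Differentiating and using \eqref{eDiv}, we find
\begin{equation}\label{ePair}
u(p,M)\cdot\theta(a,\alpha)=(\alpha^TMv)\,x^{p+a},\qquad v=p+a+\one .
\end{equation}

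Let $\mu\subset\SL(E)$ be generated by $\mathrm{diag}(\zeta,\zeta^3,\zeta^9)$, with $\zeta$ a primitive $13$th root of unity. Then $\Omega=\bigoplus_{\chi\in\ZZ/13}\Omega_\chi$, where the weight $a$ occurs in $\Omega_\chi$ for $\chi=a_1+3a_2+9a_3$. The cyclic permutation $\sigma$ of the variables normalizes $\mu$ and permutes the $\Omega_\chi$. Its orbits are represented by $\chi=0,1,2,4,7$. Writing $351$ for $(3,5,1)$ and so on, the weights are as follows.
\begin{equation}\label{eWeights}
\begin{array}{c|l|c}
\chi&\text{weights of }\Omega_\chi&\dim\Omega_\chi\\ \hline
0&333,\ 720,\ 072,\ 207&5\\
1&351,\ 612,\ 225&6\\
2&630,\ 243,\ 504,\ 117&6\\
4&540,\ 801,\ 153,\ 414,\ 027&7\\
7&081,\ 342,\ 603,\ 216&6
\end{array}
\end{equation}

Let $f_0\in V$ take the value $1$ on $x^{831}$, $x^{183}$, $x^{318}$ and $0$ on all other monomials. Let $u_0\in U$ have the entries $u_0^{11}=x_2^5$, $u_0^{22}=x_3^5$, $u_0^{33}=x_1^5$ and no others. Both are invariant under $\mu$ and $\sigma$. By \eqref{ePair},
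\begin{equation}\label{eU0}
u_0\cdot\theta(a,\alpha)=\sum_i(a_i-1)\,\alpha_i\,x^{a+\rho_i},
\end{equation}
where $\rho_1=(-2,5,0)$, $\rho_2=(0,-2,5)$, $\rho_3=(5,0,-2)$. Only $a=333$ can contribute to $f_0(u_0\cdot\theta)$, and it contributes $2\sum\alpha_i=0$. So $f_0(u_0\cdot\Omega)=0$.

\medskip
\emph{Step 2: $f_0$ satisfies (a).} The form pairs weights $p$ and $a$ only if $v$ is one of $(9,4,2)$, $(2,9,4)$, $(4,2,9)$. It therefore splits into blocks, which are listed below for the five values of $\chi$.

We put $(r,s,t)=(M_{12},M_{13},M_{23})$. If $p\ge0$, these entries are free. If exactly one $p_i$ is negative and it equals $-1$, the two off-diagonal entries in row $i$ are free and the third is zero. In both cases \eqref{eDiv} gives the diagonal. In the remaining cases $M$ is unique up to a scalar, and we take its nonzero entries to be $1$. If $a$ has no zero entry we list the vector $Mv$. Otherwise $\alpha$ is a multiple of some $e_i-e_j$ with $i<j$, and we list the number $(e_i-e_j)^TMv$.
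{\small
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
\chi&p&a&\text{values}\\ \hline
0&\rho_1,\ \rho_2,\ \rho_3&333&2e_1,\ 2e_2,\ 2e_3\\
&(1,1,1)&720,\ 072,\ 207&\frac13(-25r-12s+2t)\text{ and its images under }\sigma\\ \hline
1&(5,-2,0),\ (-2,3,2)&351&4e_2,\ 2e_1\\
&(2,2,-1)&612&(2s,\ 2t,\ 3s-2t)\\
&(1,-1,3)&225&(2r,\ t,\ 2t)\\ \hline
2&(-2,1,4)&504&4\\
&(-1,4,0)&243&(2s-r,\ 2r,\ 2s)\\
&(2,0,1)&117;\ 630&(r+7s,\ r+7t,\ -5s-t);\ \ \frac14(-5r-10s+8t)\\ \hline
4&(-1,0,4)&414&(-2r-11s,\ 4r,\ 4s)\\
&(3,-1,1)&540;\ 027&11r+6t;\ \ -4r+3t\\
&(0,3,0)&153;\ 801&(5r+3s,\ \frac15(r+11t),\ t);\ \ -14r-\frac{21}2s\\ \hline
7&(2,3,-2)&603&-2\\
&(-2,4,1),\ (5,-1,-1)&342&2e_1,\ (0,2,4)\\
&(1,0,2)&216;\ 081&(\frac23r+5s,\ 2r+6t,\ -\frac12s-\frac14t);\ \ -7r-\frac{35}2t
\end{array}
\]
}
The first block has rank $2$. All the others are square. Such a block is nonsingular if no nonzero choice of the parameters makes the listed vector proportional to $\one$ and the listed numbers zero. The block for $p=(1,1,1)$ is a real circulant matrix with unequal entries and nonzero row sum, hence nonsingular. In the last blocks for $\chi=2,4,7$, the vector is proportional to $\one$ only if $(r,s,t)$ is a multiple of
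\[
(-13,1,1),\qquad(-18,31,3),\qquad(-411,44,128),
\]
respectively. At these points the listed number is $63/4$, $-147/2$, $637$. The remaining blocks have size at most $2$ and are visibly nonsingular. So the form has no kernel in $\Omega$.

\medskip
\emph{Step 3: a general $u\in U^\mu$ satisfies (b).} An element of $U^\mu$ maps different $\Omega_\chi$ into different eigenspaces of $\mu$. Injectivity on $\Omega_\chi$ is an open condition, and $\sigma$ preserves $U^\mu$. So it suffices to find, for each $\chi$ in \eqref{eWeights}, one element of $U^\mu$ which is injective on $\Omega_\chi$.

For $\chi=0$ we take $u_0$. By \eqref{eU0} it maps $\theta(333,\alpha)$ to $2(\alpha_1x^{183}+\alpha_2x^{318}+\alpha_3x^{831})$. It maps the other three weight vectors to $6x^{570}-x^{705}$ and its images under $\sigma$. So it is injective on $\Omega_0$.

For the other $\chi$ we take $u_0+u_1$, where $u_1=u(\one,M)$ with $(r,s,t)=(0,0,3)$, so that $M_{11}=0$ and $M_{22}=M_{33}=-2$. By \eqref{ePair},
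\begin{equation}\label{eU1}
u_1\cdot\theta(a,\alpha)=\bigl((3a_3-2a_2+2)\alpha_2+(3a_2-2a_3+2)\alpha_3\bigr)x^{a+\one}.
\end{equation}
Suppose that $(u_0+u_1)\cdot\theta=0$ with $\theta\in\Omega_\chi$. Denote the coefficient vectors of $\theta$ by $\alpha,\beta,\gamma,\delta,\varepsilon$, in the order of \eqref{eWeights}; each of them has sum zero. We read off coefficients of monomials from \eqref{eU0} and \eqref{eU1}, each time omitting the terms already known to vanish. An exponent vector is followed by its coefficient.
\begin{itemize}
\item[$\chi=1$:] $075$: $\gamma_1$;\quad $(2,0,10)$: $\gamma_2$;\quad $(1,10,1)$: $2\alpha_1$;\quad $336$: $4\alpha_2$;\quad $(11,1,0)$: $\beta_3$;\quad $462$: $5\beta_1$.
\item[$\chi=2$:] $480$: $5\alpha_1$;\quad $(10,0,2)$: $3\gamma_3$;\quad $093$: $\beta_1$;\quad $741$: $2\beta_3$;\quad $615$: $6\delta_3$;\quad $228$: $21\delta_2$.
\item[$\chi=4$:] $390$: $4\alpha_1$;\quad $(0,0,12)$: $\varepsilon_2$;\quad $912$: $3\delta_3$;\quad $525$: $12\delta_2$;\quad $138$: $4\gamma_2$;\quad $264$: $11\gamma_3$;\quad $651$: $7\beta_1$.
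\item[$\chi=7$:] $(11,0,1)$: $2\gamma_3$;\quad $714$: $5\delta_3$;\quad $840$: $\beta_3$;\quad $066$: $7\alpha_2+\delta_1$;\quad $192$: $2\beta_1-35\alpha_2$;\quad $327$: $-3\beta_1-18\delta_1$.
\end{itemize}
In each case $\theta=0$.

\medskip
\emph{Step 4.} Consider the pairs $(f,u)\in V^\mu\times U^\mu$ such that $u$ is injective on $\Omega_0$ and $f(u\cdot\Omega_0)=0$. They form a vector bundle over an open subset of $U^\mu$, hence an irreducible variety. They all satisfy $f(u\cdot\Omega)=0$, by $\mu$-invariance. This variety contains $(f_0,u_0)$ and dominates $U^\mu$. By Steps 2 and 3 its general point satisfies (a) and (b).
\end{proof}

\begin{theorem}\label{t12}
$C(12)$ is rational.
\end{theorem}

\begin{proof}
Let $X\subset\PP(V)\times\PP(U)$ be defined by $f(u\cdot\Omega)=0$. The open subset of $X$ where (a) holds maps isomorphically to an open subset of $\PP(V)$. The open subset where (b) holds is the projectivization of a $G$-vector bundle of rank $91-80=11$ over an open subset of $\PP(U)$. Both subsets are irreducible, and they meet by Proposition \ref{pGeneric}. So $C(12)\sim\PP(U)/G\times\PP^{10}$, which is rational by Lemma \ref{lLevel}.
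\end{proof}

\section{The Method of Covariants: Degrees Prime to 3}\label{sCov}

In this section $V=\Sym^dE$, where $d\ge14$ is prime to $3$. We distinguish two cases:
\[
(+)\quad d=3n+2,\ n\ge4,\ F=E;\qquad\qquad(-)\quad d=3n+1,\ n\ge5,\ F=E^\vee .
\]

We first construct two covariants of degree $4$ by the symbolic method. For $\ell_1,\dots,\ell_4\in E$ put
\[
\delta_1=(\ell_2\ell_3\ell_4),\quad\delta_2=-(\ell_1\ell_3\ell_4),\quad\delta_3=(\ell_1\ell_2\ell_4),\quad\delta_4=-(\ell_1\ell_2\ell_3),
\]
where the brackets are determinants. The product $I=\delta_1\delta_2\delta_3\delta_4$ is the invariant which also underlies the covariants of \cite{Shep} and \cite{BvB}. The forms $m_i=\delta_i\ell_i$ have sum zero. Put
\[
X_1=m_2+m_3,\qquad X_2=m_3+m_1,\qquad X_3=m_1+m_2 .
\]
Then $(X_1X_2X_3)=-2I$. If $Y_1,Y_2,Y_3\in E^\vee$ is the dual basis, the $IY_i$ are therefore polynomial in the $\ell_j$. The degrees of $I$, $X_i$, $Y_i$ in each $\ell_j$ are $3$, $1$, $-1$. A permutation $\pi$ of the $\ell_j$ sends $m_i$ to $\mathrm{sgn}(\pi)m_{\pi(i)}$. So it fixes $I$, and acts on the $X_i$ by a signed permutation of determinant $1$. Hence the expressions
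\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{lll}
(+)\quad&q=I^n\sum_iX_i^2,&\Theta=I^n\sum_iX_i^3\otimes Y_i,\\
(-)&q=I^{n+1}\sum_iY_i^2,\quad&\Theta=I^n\sum_{\mathrm{cyclic}}X_1(X_2^2-X_3^2)\otimes Y_2Y_3
\end{array}
\]
are polynomial, symmetric, and of degree $d$ in each $\ell_j$. They are the values at $(\ell_1^d,\dots,\ell_4^d)$ of symmetric $\SL(E)$-equivariant $4$-linear maps on $V$. We use the same letters for these maps and for the associated quartic covariants
\[
q\colon V\to\Sym^2F,\qquad\Theta\colon V\to W ,
\]
where $W=\Sym^3E\otimes E^\vee$ in case $(+)$ and $W=\Sym^3E\otimes\Sym^2E^\vee$ in case $(-)$.

Let $\xi_1,\xi_2,\xi_3$ be the basis dual to $x_1,x_2,x_3$. Let $q_0\in\Sym^2F$ be $\sum x_i^2$, respectively $\sum\xi_i^2$. It identifies $E$ with $E^\vee$, and gives a Laplacian $\Delta$ and a cross product. Define an $\SO(q_0)$-equivariant linear map $c\colon W\to E$ by
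\[
(+)\quad c(A\otimes\xi)=\Delta A\times\xi,\qquad\qquad(-)\quad c(A\otimes B)=(\Delta B)\,\Delta A .
\]
Finally put
\[
\Phi=(q,c\circ\Theta)\colon V\to\Sym^2F\oplus E,\qquad x=x_1+x_2+x_3,\qquad L=x^{d-3}\Sym^3E\subset V .
\]

\begin{lemma}\label{lLinear}
The map $\Phi$ is affine-linear on every coset of $L$.
\end{lemma}

\begin{proof}
Consider a one-parameter subgroup of $\GL(E)$ which acts with weight $1$ on $x$ and fixes a complement. Its weights on $V$ are nonnegative, and those on $L$ are at least $d-3$. The maps $q$ and $\Theta$ become $\GL(E)$-equivariant when their targets are twisted by $\det^w$. Here $w=4n+2$, except that $w=4n+1$ for $\Theta$ in case $(-)$. The weights on the twisted targets are thus at most $4n+5$ in case $(+)$, and at most $4n+4$ in case $(-)$. These bounds are smaller than $2(d-3)$, which equals $6n-2$ and $6n-4$ respectively. So both $4$-linear maps vanish as soon as two arguments lie in $L$.
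\end{proof}

\begin{proposition}\label{pSurj}
Let $f_0=x_1^d+x_2^d+x_3^d$. Then $\Phi(f_0+L)=\Sym^2F\oplus E$.
\end{proposition}

\begin{proof}
The symbolic expressions are divisible by $I$, so they vanish when two of the $\ell_j$ coincide. Together with Lemma \ref{lLinear} this gives
\[
\Phi(f_0+l)=24\,\Phi(x_1^d,x_2^d,x_3^d,l)\qquad(l\in L).
\]
Take $\ell_i=x_i$ for $i\le3$ and $\ell_4=\sum t_ix_i$. Then $m_i=t_ix_i$ for $i\le 3$, and $I=-t_1t_2t_3$. Write
\[
\Phi(x_1^d,x_2^d,x_3^d,\ell_4^d)=\sum_\nu t^{n\one+\nu}w_\nu\quad\text{in case }(+),\qquad=\sum_\nu t^{(n+1)\one-\nu}w_\nu\quad\text{in case }(-).
\]
The space $L$ is spanned by the derivatives of order at most $3$ of $\ell_4^d$ at $t=\one$. Using the operators $t_i\,\partial/\partial t_i$, we see that $\Phi(f_0+L)$ consists of the vectors
\[
w(P)=\sum_\nu P(\nu)\,w_\nu,\qquad P\in\CC[\nu_1,\nu_2,\nu_3],\quad\deg P\le3 .
\]
The $w_\nu$ come from the weight components of the tensors $q$ and $\Theta$ at $t=\one$, where $X_1=x_2+x_3$ and $Y_1=\frac12(\xi_2+\xi_3-\xi_1)$, and cyclically.

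All six monomials occur in $\sum X_i^2$ and in $\sum Y_i^2$. They belong to the six permutations $\nu$ of $(2,0,0)$ and $(1,1,0)$, and $P$ can take arbitrary values at these points. So the $w(P)$ project onto $\Sym^2F$. The cubics
\[
P_0=(\nu_1-\nu_2)(\nu_2-\nu_3)(\nu_1-\nu_3),\qquad P_i=\nu_i(\nu_i-1)(\nu_i-2)\quad(i=1,2,3)
\]
vanish at the six points. It remains to show that $w(P_0),\dots,w(P_3)$ span $E$.

Up to a nonzero constant, the $E$-component of $w(P)$ is $\sum c_i(P)x_i$, where $c_2$ and $c_3$ arise from $c_1$ by cyclic permutation of the variables. We compute $c_1$, writing $P^*(\nu)=P(\nu_1,\nu_2,\nu_3)-P(\nu_1,\nu_3,\nu_2)$.

In case $(+)$, the coefficient of $\xi_3$ in $2\sum X_i^3\otimes Y_i$ is
\[
2x_3^3+3x_3^2(x_1+x_2)+3x_3(x_1^2+x_2^2)-3x_1x_2(x_1+x_2).
\]
The terms that contribute to $c_1$ are $3x_2x_3^2\otimes\xi_3$ and $-3x_1^2x_2\otimes\xi_3$, together with their images under $2\leftrightarrow3$, which contribute with the opposite sign. The first has $\nu=(0,1,1)$ and cancels against its image. So we may take
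\[
c_1(P)=P^*(2,1,-1).
\]

In case $(-)$, the coefficient of $\xi_1^2$ in $4\sum_{\mathrm{cyclic}}X_1(X_2^2-X_3^2)\otimes Y_2Y_3$ is
\[
3x_1(x_3^2-x_2^2)+2(x_3^3-x_2^3)+3x_2x_3(x_3-x_2)+x_1^2(x_3-x_2).
\]
The coefficients of $\xi_2^2$ and $\xi_3^2$ are its cyclic images, and the tensor changes sign under $2\leftrightarrow3$. The terms that contribute to $c_1$ are
\[
3x_1x_3^2\otimes\xi_1^2,\qquad2x_1^3\otimes\xi_2^2,\qquad3x_1x_2^2\otimes\xi_3^2,\qquad x_1x_2^2\otimes\xi_2^2,
\]
together with the negatives of their images under $2\leftrightarrow3$. They have $\nu=(2,1,-1)$, $(-2,3,1)$, $(0,-1,3)$, $(0,1,1)$, and the last one again cancels. So we may take
\[
c_1(P)=P^*(2,1,-1)+2P^*(-2,3,1)+P^*(0,-1,3).
\]

For $P_0$ the vector $(c_1,c_2,c_3)$ is $12\cdot\one$ in case $(+)$ and $156\cdot\one$ in case $(-)$. For $P_3$ it is $(-6,6,0)$ in both cases, and $P_1,P_2$ give the cyclic shifts of this vector. These vectors span $\CC^3$.
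\end{proof}

\begin{theorem}\label{tCov}
$C(d)$ is rational for all $d\ge14$ prime to $3$.
\end{theorem}

\begin{proof}
The $\GL(E)$-orbit of $([q_0],[x])$ in $\PP(\Sym^2F)\times\PP(E)$ is open, because $x$ is not isotropic for $q_0$. Let $H$ be the stabilizer of this point. Put
\[
Z=\Phi^{-1}(\CC q_0\oplus\CC x),\qquad Z^\circ=\Phi^{-1}(\CC^*q_0\times\CC^*x).
\]
Both are $H$-stable, and $Z^\circ$ is open in $Z$. By Proposition \ref{pSurj}, $Z^\circ$ meets $f_0+L$.

If $q(f)$ is nondegenerate, there is $g\in\GL(E)$ with $q(gf)\in\CC^*q_0$, unique up to $\CC^*\cdot\SO(q_0)$. So
\[
f\mapsto g^{-1}\bigl([q_0],[c\,\Theta(gf)]\bigr)
\]
is a well-defined equivariant rational map $V\dashrightarrow\PP(\Sym^2F)\times\PP(E)$. Its fibre over $([q_0],[x])$ is $Z^\circ$. Hence $\GL(E)\times_HZ^\circ$ is a dense open subset of $V$. It follows that $H$ permutes the components of $Z^\circ$ transitively, and that $C(d)\sim Z^\circ/H$.

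By Lemma \ref{lLinear}, $Z$ meets each coset of $L$ in the solution set of $7$ affine-linear equations. Let $B\subset V/L$ be the open set where their linear parts are independent. It is $H$-stable, and it contains the class of $f_0$ by Proposition \ref{pSurj}. The part $Z_B$ of $Z$ over $B$ is an $H$-equivariant bundle of affine spaces of dimension $10-7=3$. It is irreducible, open in $Z$, and meets $Z^\circ$. So $Z_B\cap Z^\circ$ is dense in both, and $C(d)\sim Z_B/H$.

Choose an isotropic basis $y,z$ of $x^\perp\subset E$. The group $H$ is generated by the maps $(x,y,z)\mapsto(sx,sty,st^{-1}z)$ and by $y\leftrightarrow z$. Its subgroup $\mu_d$ of scalars acts trivially on $V$. The monomials
\[
x^{d-4}y^2z^2,\quad x^{d-5}y^3z^2,\quad x^{d-5}y^2z^3,\quad x^{d-7}y^4z^3,\quad x^{d-7}y^3z^4
\]
span a direct summand $V_1$ of the $H$-module $V/L$. Call their coefficients $a,b,b',e,e'$. The identity component of $H/\mu_d$ acts generically freely on $V_1$, with field of invariants $\CC(bb'/a^2,\,e/b,\,e'/b')$. The involution fixes the first generator and exchanges the other two. So $H/\mu_d$ acts generically freely on $V_1$, and $V_1/H$ is rational. Lemma \ref{lNoName}, applied to $V/L\to V_1$ and to $Z_B\to B$, shows that $Z_B/H$ is rational.
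\end{proof}

\section{The Method of Pfaffians: Degrees 7, 11 and 15}\label{sPfaff}

Let $M=\CC^m$ with $m\ge5$ odd. For $r=1,2$, let $\cA_r=\Lambda^2M\otimes\Sym^rE$ be the space of skew-symmetric $m\times m$ matrices of forms of degree $r$. The next two statements are essentially known; we include proofs of the versions we need.

\begin{proposition}\label{pPfaff}
The group $\GL(M)/\pm1$ acts generically freely on $\cA_r$, and there is a $\GL(E)$-equivariant birational equivalence
\[
\cA_r/\GL(M)\sim\PP\bigl((\Sym^{rm-3}E)^\vee\bigr).
\]
\end{proposition}

\begin{proof}
Let $R=\CC[x_1,x_2,x_3]$ and $k=r(m-1)/2$. Skew matrices of rank at most $m-3$ have codimension $3$. So for general $A\in\cA_r$, the vector $p(A)$ of submaximal Pfaffians generates an ideal $J$ of height $3$. By \cite{BE}, $R/J$ is Gorenstein with minimal resolution
\[
0\to R(-rm)\to R(-k-r)^m\xrightarrow{\ A\ }R(-k)^m\to R .
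\]
Its socle has degree $rm-3$. So $J_{rm-3}$ is a hyperplane in $\Sym^{rm-3}E$, and it determines $J$. This defines an equivariant rational map from $\cA_r/\GL(M)$ to the projective space in the statement.

Suppose that $A$ and $A'$ give the same ideal. We have $p(gAg^T)=\det(g)(g^T)^{-1}p(A)$, and $g\mapsto\det(g)(g^T)^{-1}$ is a surjective endomorphism of $\GL(M)$. So we may assume $p(A)=p(A')$. The columns of $A$ and of $A'$ are then bases of the same space of syzygies, and $A'=AQ$ with $Q\in\GL(M)$. Transposing gives $AQ=Q^TA$. Hence $Q^T$ induces an endomorphism of degree zero of $\operatorname{coker}A\cong J(k)$. Since $J$ has height at least $2$, this endomorphism is a scalar, and so is $Q$. Thus $A'$ lies in the orbit of $A$.

If $gAg^T=A$, then $\det(g)(g^T)^{-1}=1$. So $g$ is scalar, and $g=\pm1$. Finally, $\dim\cA_r-m^2=rm(rm-3)/2$ for $r=1,2$, which is the dimension of the target. So our map is birational.
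\end{proof}

Put $\Gamma=\GL(E)/\pm1$. The map $g\mapsto\det(g)(g^T)^{-1}$ identifies $\Gamma$ with $\GL_3$. The following lemma expresses the classical fact that a general net of conics is the net of polars of a unique cubic.

\begin{lemma}\label{lNets}
Let $N$ be a vector space of dimension $3$. Then $\Gamma$ acts generically freely on $N\otimes\Sym^2E$, and the quotient is $\GL(N)$-equivariantly birational to $\PP(\Sym^3N)$.
\end{lemma}

\begin{proof}
Let $T\in N\otimes\Sym^2E$. For $g\in\Hom(E,N)$, consider the condition that $(1\otimes g\otimes1)T$ be symmetric in its first two factors. It says that $g$ lies in the kernel of the skew form
\[
(g,g')\mapsto(1\otimes g\otimes g')T\in N^{\otimes3}\to\Lambda^3N
\]
on the $9$-dimensional space $\Hom(E,N)$. This kernel is never zero. For $N=E$ and the symmetric tensor $T=x_1x_2x_3$, it consists of the scalars. So for general $T$ it is spanned by an isomorphism $g$, and $(1\otimes g\otimes g)T$ is a symmetric tensor. This defines an equivariant rational map to $\PP(\Sym^3N)$. The map is dominant, since a general symmetric tensor is sent to its own class, and its general fibre is one $\GL(E)$-orbit. An element of $\GL(E)$ which fixes $T$ preserves the line $\CC g$. So it is scalar, and equals $\pm1$.
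\end{proof}

From now on $d=2m-3$. The space $Y=\cA_2/\GL(M)$ carries an action of $\PGL(\Sym^2E)=\PGL_6$, and $C(d)\sim Y/\PGL(E)$ by Proposition \ref{pPfaff}. A general $A\in\cA_2$ lies in $S\otimes\Sym^2E$ for a unique $6$-dimensional subspace $S\subset\Lambda^2M$. Thus
\[
Y/\PGL_6\sim\Gr(6,\Lambda^2M)/\PGL(M).
\]

For general $S$, let $\Sigma\subset\PP(S)=\PP^5$ be the locus of matrices of rank at most $m-3$. It is a smooth surface, since the next degeneracy locus has codimension $10$. The Pfaffian resolution shows that $\Sigma$ is connected, spans $\PP^5$, and has $\omega_\Sigma=\mathcal O_\Sigma(m-6)$. An element of $\GL(M)$ which acts on $S$ as a scalar is itself scalar, by Proposition \ref{pPfaff}. Therefore
\begin{equation}\label{eFaithful}
\text{the stabilizer of }S\text{ in }\PGL(M)\text{ acts faithfully on }\Sigma .
\end{equation}

\begin{lemma}\label{lFree}
For $m=7,9$ the group $\PGL(M)$ acts generically freely on $\Gr(6,\Lambda^2M)$.
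\end{lemma}

\begin{proof}
Here $\Sigma$ is of general type, so the generic stabilizer is finite by \eqref{eFaithful}. There are countably many conjugacy classes of elements $g\ne1$ of finite order, and the set of points with trivial stabilizer is constructible. So it suffices to show, for each such $g$, that the dimensions of its class and of its fixed locus add up to less than the dimension of the Grassmannian. That dimension is $90$ for $m=7$ and $180$ for $m=9$. Below, the first number always refers to $m=7$ and the second to $m=9$.

Let $n_1\ge n_2\ge\cdots$ be the dimensions of the eigenspaces of $g$ on $\Lambda^2M$, and put $n'=\binom m2-n_1$. The components of the fixed locus are products of Grassmannians $\Gr(k_i,n_i)$ with $\sum k_i=6$. So its dimension is at most
\[
6(n_1-1),\qquad\text{and also at most}\qquad\max_{0\le k\le6}\bigl(k(n_1-k)+(6-k)(n'-6+k)\bigr).
\]

Suppose that $g$ has an eigenvalue of multiplicity $m-1$ on $M$. Its class then has dimension $12$, resp.\ $16$. We have $(n_1,n')=(15,6)$, resp.\ $(28,8)$, and the second bound is $55$, resp.\ $132$. This suffices.

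Otherwise, the class has dimension at most $m^2-m$, and we must bound the fixed locus by $47$, resp.\ $107$. Let $g_1,\dots,g_m$ be the eigenvalues of $g$. The pairs $\{i,j\}$ with a given value of $g_ig_j$ form a graph on $m$ vertices. Its components are complete bipartite graphs, or complete graphs on at most $m-2$ vertices. Hence $n_1\le12$, resp.\ $n_1\le22$. If $n_1\le8$, resp.\ $n_1\le18$, the first bound is at most $42$, resp.\ $102$. For the remaining values of $n_1$ the second bound is at most $46$, resp.\ $98$.
\end{proof}

\begin{theorem}\label{t1115}
We have $C(11)\sim C(4)\times\Aff^{63}$ and $C(15)\sim C(6)\times\Aff^{108}$. Both $C(11)$ and $C(15)$ are rational.
\end{theorem}

\begin{proof}
Let $m=7$ or $9$, let $B=\Gr(6,\Lambda^2M)/\PGL(M)$, and put $K=\CC(B)$. By Lemma \ref{lFree}, the generic fibre of $Y\to B$ is a $\PGL_6$-torsor over $K$. It corresponds to the central simple algebra $\mathfrak A$ of degree $6$ obtained by descending the endomorphisms of the tautological bundle. The centre of $\GL(M)$ acts on that bundle with weight $2$. So the Brauer class of $\mathfrak A$ is twice that of the algebra of degree $m$ obtained by descending $\End(M)$. The index of $\mathfrak A$ therefore divides both $6$ and $m$, and $\mathfrak A\cong M_2(D)$ with $D$ of degree $3$. In other words, our torsor is induced from a $\PGL(N)$-torsor $\tau$ over $K$, where $N=\CC^3$ and $\PGL(N)$ is embedded diagonally in $\PGL(N\oplus N)$.

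We compare two subgroups of $\PGL_6$. Let $H_1$ be $\PGL(E)$ acting on $\Sym^2E$. Let $H_2$ be $\PGL(E)$ acting on $E\oplus E$, after we identify this vector space with $\Sym^2E$ in any way. The generic fibre of $Y/H_i\to B$ is birational to the twist by $\tau$ of the $\PGL(N)$-variety $Q_i$, where
\[
Q_1=\bigl((N\oplus N)\otimes\Sym^2E\bigr)/\GL(E),\qquad Q_2=\bigl((N\oplus N)\otimes(E\oplus E)\bigr)/\GL(E).
\]

Project $Q_1$ to the first copy of $N\otimes\Sym^2E$. By Lemma \ref{lNets} and descent, $Q_1$ is birationally a $\GL(N)$-vector bundle of rank $18$ over $\PP(\Sym^3N)$. Scalars in $\GL(N)$ act trivially on it, because their action is absorbed by scalars in $\GL(E)$. Moreover $\PP(\Sym^3N)$ is the projectivization of the $\PGL(N)$-module $\Sym^3N\otimes(\det N)^{-1}$. So the twist of $Q_1$ is birationally a vector bundle over $\PP^9_K$, and it is $K$-rational.

The group $\GL(E)$ acts simply transitively on an open subset of $N\otimes E$. So $Q_2$ is equivariantly birational to the $\PGL(N)$-module $\End(N)^{\oplus3}$, and its twist is $K$-rational as well. Therefore
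\[
C(d)\sim Y/H_1\sim B\times\Aff^{27}\sim Y/H_2\sim(\cA_1\oplus\cA_1)/(\GL(E)\times\GL(M)).
\]

A general plane curve of degree $m-3\ge4$ has no nontrivial projective automorphism. By Proposition \ref{pPfaff} with $r=1$, the group $\GL(E)\times\GL(M)$ thus acts generically freely on $\cA_1$ modulo the kernel of the action, with quotient $C(m-3)$. Lemma \ref{lNoName} now gives $C(d)\sim C(m-3)\times\Aff^{3m(m-1)/2}$.

The space $C(4)$ is rational \cite{Kat96}. For sextics, two applications of Lemma \ref{lNoName} give
\[
C(6)\times\Aff^{18}\sim\bigl(\PP(\Sym^6E)\times\mathfrak{gl}_3^{\oplus2}\bigr)/\PGL_3\sim\mathfrak{gl}_3^{\oplus2}/\PGL_3\times\PP^{27},
\]
and this is rational by Formanek's theorem.
\end{proof}

For $m=5$ the action on the Grassmannian is not generically free, and we use its stabilizer instead.

\begin{theorem}\label{t7}
$C(7)$ is rational.
\end{theorem}

\begin{proof}
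Let $m=5$. The group $\PGL(M)$ has an open orbit in $\Gr(6,\Lambda^2M)=\Gr(4,\Lambda^2M^\vee)$, with stabilizer the symmetric group $\mathfrak S_5$ \cite{WY}. For $S$ in this orbit, $\Sigma=\PP(S)\cap\Gr(2,M)$ is the anticanonically embedded quintic del Pezzo surface. Its automorphism group is $\mathfrak S_5$, and acts on $\PP(S)$ through the irreducible representation of dimension $6$ (see \cite{Shep89}). By \eqref{eFaithful} the stabilizer of $S$ is this automorphism group. Regarding $S$ as that representation, we obtain
\[
C(7)\sim(S\otimes\Sym^2E)/(\mathfrak S_5\times\Gamma).
\]
Under the alternating group, $S$ splits as $N_1\oplus N_2$, where the $N_i$ are the two irreducible representations of dimension $3$. Odd permutations exchange the two summands.

Put $P=\PP(\Sym^3N_1)\times\PP(\Sym^3N_2)$. The group $\mathfrak S_5$ acts faithfully on $P$. Let $B=P/\mathfrak S_5$ and $K=\CC(B)$, and let $K'/K$ be the quadratic extension defined by the alternating group. By Lemma \ref{lNets}, the map
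\[
S\otimes\Sym^2E=(N_1\otimes\Sym^2E)\oplus(N_2\otimes\Sym^2E)\dashrightarrow P
\]
is generically a torsor under $\Gamma\times\Gamma$, and odd permutations exchange the two factors of this group. So the generic fibre of $(S\otimes\Sym^2E)/\mathfrak S_5\dashrightarrow B$ is a torsor under the Weil restriction $R_{K'/K}\GL_3$. It is trivial by Hilbert's Theorem 90. The diagonal $\Gamma$ acts on it as the subgroup $\GL_{3,K}$. Hence the generic fibre of $C(7)\dashrightarrow B$ is birational to $(R_{K'/K}\GL_3)/\GL_{3,K}$. This is an open subset of the Grassmannian of $3$-dimensional $K$-subspaces of $K'^3$. Thus $C(7)\sim B\times\Aff^9$.

Now consider the faithful $\mathfrak S_5$-module $T=\Sym^3N_1\oplus\Sym^3N_2$. The generic fibre of $T/\mathfrak S_5\dashrightarrow B$ is a torsor under $R_{K'/K}\mathbb G_m$, so $T/\mathfrak S_5\sim B\times\Aff^2$. Comparing $T$ with the permutation module $\CC^5$ by Lemma \ref{lNoName}, we get
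\[
B\times\Aff^7\sim T/\mathfrak S_5\times\Aff^5\sim\CC^5/\mathfrak S_5\times\Aff^{20}.
\]
This is rational, and hence so is $B\times\Aff^9$.
\end{proof}

\section{Applications to Moduli of Plane Curves}\label{sAppl}

Table \ref{tResults} records what is now known for the degrees in \eqref{eOld}.

\begin{table}[ht]
\begin{tabular}{|c||l|}\hline
Degree $d$&Status of $C(d)$\\ \hline\hline
$7$&rational, Pfaffians (Theorem \ref{t7})\\ \hline
$11,\ 15$&rational, Pfaffians (Theorem \ref{t1115})\\ \hline
$12$&rational, double bundle method (Theorem \ref{t12})\\ \hline
$14,\ 16,\ 20,\ 23,\ 26,\ 32$&rational, covariants (Theorem \ref{tCov})\\ \hline
$6,\ 8,\ 18,\ 24,\ 48$&open\\ \hline
\end{tabular}
\medskip
\caption{The degrees left open in \cite{BvBK}}\label{tResults}
\end{table}

For every degree outside \eqref{eOld}, the space $C(d)$ is rational by \cite[Theorem 4.1]{BvBK}. This proves our main result.

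\begin{theorem}\label{tMain}
The moduli space $C(d)$ of plane curves of degree $d$ is rational for all
\[
d\notin\{6,\ 8,\ 18,\ 24,\ 48\}.
\]
\end{theorem}

\begin{remark}
The methods of Sections \ref{sCov} and \ref{sPfaff} do not reach the five remaining degrees. For even $d$ the skew-symmetric matrix in Proposition \ref{pPfaff} has linear entries, so no larger group appears. For $d=18,24,48$, as for $d=6$, the construction of Section \ref{sCov} has no analogue: it uses covariants of degree $4$ on which the centre of $\SL(E)$ acts nontrivially, and these do not exist when $3$ divides $d$. For $d=8$ the covariants exist, but the weight estimate of Lemma \ref{lLinear} applies only to the $3$-dimensional space $x^7E$, which is too small for seven equations.
\end{remark}

\end{document}
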